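\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{An integral homology sphere bounding a compact orientable hyperbolic $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct an arithmetic hyperbolic integral homology $3$-sphere, and prove that it is the totally geodesic boundary of a compact orientable hyperbolic $4$-manifold. Ferrari, Kolpakov and Reid left open the existence of such a boundary even among rational homology spheres. The construction uses a surface of genus $2$ associated with $L_2(23)$, and a congruence subgroup of an extension of the Coxeter group $[8,3,4,3,8]$.
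\end{abstract}

\section{Introduction}

Every closed orientable $3$-manifold bounds a compact orientable $4$-manifold. We say that a closed orientable hyperbolic $3$-manifold {\sl bounds geometrically\/} if it is the totally geodesic boundary of a compact orientable hyperbolic $4$-manifold. Long and Reid~\cite{LR1} showed that this forces the $\eta$-invariant to be an integer, so it often fails. The first example was found by Ratcliffe and Tschantz~\cite{RT}, and many more are given in~\cite{KMT, KRiS, LR2, MaZ}. The usual method is to embed the $3$-manifold in a closed hyperbolic $4$-manifold, cut along it, and close up one of the two resulting boundary components by a fixed-point-free orientation-reversing involution.

By the Lefschetz theorem, a rational homology sphere has no such involution. Ferrari, Kolpakov and Reid~\cite{FKR} used orientation-preserving involutions instead, and obtained infinitely many arithmetic rational homology spheres which bound {\sl non-orientable\/} hyperbolic $4$-manifolds. They left open whether the $4$-manifold can be orientable. We show that it can, and moreover that the boundary can have trivial first homology over $\bf Z$:

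\begin{thm}
There is an arithmetic hyperbolic integral homology $3$-sphere $M$ which is the totally geodesic boundary of a compact orientable hyperbolic $4$-manifold.
\end{thm}

The manifold $M$ is explicit. Let $\Gamma$ be the reflection group of the compact prism described in \S 2.

\begin{thm}
The arithmetic group $\Gamma$ has a torsion-free orientation-preserving subgroup of index $48$ which uniformises an integral homology sphere $M$. This manifold is divided in two by a totally geodesic surface $S$ of genus $2$, and it has an orientation-reversing isometry transposing the two halves.
\end{thm}

Thus $M$ is a twisted double. DeBlois~\cite{DeB} used twisted doubles to obtain rational homology spheres containing totally geodesic surfaces. For background on arithmetic homology spheres see~\cite{Rei}; we know of no earlier integral example containing a totally geodesic surface.

\begin{cor}
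Every compact connected orientable hyperbolic $4$-manifold with totally geodesic boundary $M$ has odd Euler characteristic. There is a closed orientable hyperbolic $4$-manifold, with Euler characteristic $\chi\equiv 2$ {\rm mod}~$(4)$, which is separated by a totally geodesic integral homology sphere.
\end{cor}

This parity is the main difficulty in proving Theorem~1.1. Closed orientable hyperbolic $4$-manifolds have even Euler characteristic, and $\chi$ is proportional to volume, so no cutting and pasting of such manifolds can produce one bounded by $M$. We therefore start from an orbifold $X/\iota$, where $X$ is a congruence manifold and $\iota$ is an involution fixing a surface. This surface consists of three copies of $S$, together with a part which has a fixed-point-free involution. We remove the singular set by inserting pieces of closed manifolds, obtained from separability in the manner of Kolpakov, Reid and Slavich~\cite{KReS} and Kolpakov, Riolo and Slavich~\cite{KRiS}.

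The groups we need are introduced in \S 2, and Theorem~1.2 is proved in \S 3. We study $X$ in \S 4 and prove two embedding lemmas in \S 5. Theorem~1.1 and Corollary~1.3 are then proved in \S\S 6 and 7. All the calculations can be checked by hand.

\section{The groups $\Gamma$ and $\Omega$}

Let $\OO={\bf Z}[\sqrt2]$, and let $\HH^n$ be hyperbolic $n$-space. An $\OO$-lattice $\Lambda$ with a symmetric bilinear form is {\sl admissible\/} if the form has signature $(n,1)$ and its Galois conjugate is positive definite. The group $O^+(\Lambda)$ of its isometries preserving $\HH^n$ is then discrete and cocompact, and its subgroups of finite index are arithmetic of simplest type. The {\sl norm\/} of a vector $w$ is $(w,w)$.

Take vectors $e_a, e_b, e_c, e_d, e_{d'}$ of norm $2$, whose other non-zero products are
\[(e_a,e_b)=(e_a,e_c)=(e_b,e_d)=(e_c,e_{d'})=-1,\quad (e_b,e_c)=-\sqrt2,\quad (e_d,e_{d'})=-3-\sqrt2.\]
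The Gram matrix has rank $4$. The first four vectors have determinant $-3-4\sqrt2$, and $e_a,e_b,e_d$ form a system of type $A_3$, so we obtain an admissible lattice of rank $4$. The corresponding reflections $a,b,c,d,d'$ generate the group $\Gamma$ of a compact Coxeter prism with triangular faces $d$ and $d'$ (see~\cite{Kap, Vin}). The plane perpendicular to the faces $a$, $b$ and $c$ cuts this into two straight prisms. These are transposed by a half-turn $r$, which fixes $e_a$ and transposes $e_b$ with $e_c$ and $e_d$ with $e_{d'}$. The even subgroup $\Gamma^+$ has generators $u=ac$, $v=ab$, $x=ad$, $y=ad'$ and defining relations
\[u^3=v^3=(u^{-1}v)^4=x^2=(xu)^2=(xv)^3=y^2=(yv)^2=(yu)^3=1.\eqno(2.1)\]
Each of its elements of finite order is conjugate to a power of one of these nine rotations. The orientation-reversing involution $ra$ acts on $\Gamma^+$ by transposing $u$ with $v^{-1}$ and $x$ with $y$.

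Now put $\lambda=2+\sqrt2$. Take vectors $e_1,e_6$ of norm $2\lambda$ and $e_2,\ldots,e_5$ of norm $2$, whose other non-zero products are
\[(e_1,e_2)=(e_5,e_6)=-\lambda,\quad (e_2,e_3)=(e_4,e_5)=-1,\quad (e_3,e_4)=-\sqrt2.\]
The Gram matrix has rank $5$, and the corresponding relation is
\[(e_1-e_6)+2(e_2-e_5)+(2-\sqrt2)(e_3-e_4)=0.\eqno(2.2)\]
The vectors span an admissible lattice $L$, with basis $e_1,\ldots,e_5$ and determinant $-2\lambda(1+\sqrt2)$. The reflections $s_i$ in the $e_i$ generate the Coxeter group $\Omega_0=[8,3,4,3,8]$ of one of Esselmann's compact polytopes in $\HH^4$~\cite{Ess}. This polytope has a half-turn symmetry $\omega:e_i\mapsto e_{7-i}$. We put $\Omega=\langle\Omega_0,\omega\rangle$, a subgroup of finite index in $O^+(L)$, and write $\Omega^+$ for its orientation-preserving subgroup.

The two constructions are linked by identifying
\[e_a=e_3,\quad e_b=e_2,\quad e_c=e_1+e_2.\]
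These vectors span a lattice $L_3$ of rank $3$, defining a hyperbolic plane $P_0$. The group $\langle a,b,c\rangle$ has index $2$ in the triangle reflection group $T=\langle s_1,s_2,s_3\rangle$, and $ra$ acts on $P_0$ as $s_1s_3$. In $\HH^4$, the plane $P_0$ is the fixed set of the dihedral group $\langle s_5,s_6\rangle$ of order $16$.

\section{The homology sphere: proof of Theorem 1.2}

\subsection{A representation of degree $24$}

Let $u$ and $v$ act on the projective line over $F_{23}$ by the matrices
\[\begin{pmatrix}0&1\\-1&-1\end{pmatrix}\quad{\rm and}\quad\begin{pmatrix}7&-5\\-7&-8\end{pmatrix}\eqno(3.1)\]
in $SL_2(23)$. The resulting permutations, and two more, are as follows; we compose from right to left.
\begin{align*}
u&=(0\;22\;\infty)(1\;11\;21)(2\;15\;10)(3\;17\;14)(4\;9\;16)(5\;19\;8)(6\;13\;18)(7\;20\;12),\\
v&=(0\;15\;4)(22\;12\;\infty)(1\;6\;8)(11\;7\;19)(21\;16\;20)(2\;9\;17)(10\;3\;5)(14\;18\;13),\\
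x&=(0\;13)(22\;6)(\infty\;18)(1\;4)(11\;16)(21\;9)(2\;7)(15\;12)(10\;20)(3\;19)(17\;5)(14\;8),\\
\theta&=(22\;13)(\infty\;18)(0\;14)(12\;6)(15\;17)(4\;3)(7\;1)(20\;8)(10\;9)(16\;5)(19\;21).
\end{align*}
Then $x$ inverts $u$ and preserves none of its cycles, $\theta u\theta=v^{-1}$, and
\begin{align*}
u^{-1}v&=(0\;2\;4\;\infty)(22\;20\;11\;12)(1\;18\;6\;19)(21\;9\;3\;8)(15\;16\;7\;5)(10\;14\;13\;17),\\
xv&=(0\;12\;18)(\infty\;6\;14)(19\;16\;10)(22\;15\;1)(11\;2\;21)(7\;3\;17)(4\;13\;8)(5\;20\;9).
\end{align*}
Putting $y=\theta x\theta$ therefore gives a transitive representation of $\Gamma^+$ in which the nine rotations in (2.1) have only cycles of full length. It extends to $\langle\Gamma^+,ra\rangle$, with $ra$ acting as $\theta$.

The stabiliser in $\Gamma^+$ of the point $2$ is torsion-free, so it uniformises a closed orientable manifold $M$, tessellated by $48$ prisms. The central sections of these prisms form a totally geodesic surface $S$. Since $\langle u,v\rangle$ is transitive, $S$ is connected, and $\chi(S)=24(\frac13+\frac13+\frac14-1)=-2$. This surface bounds the union $A$ of the half-prisms containing a face of type $d$, and the holonomy group of $A$ lies in $\langle a,b,c,d\rangle^+$. Since $\theta$ fixes $2$, the element $ra$ induces an orientation-reversing isometry of $M$ transposing its two halves. Its restriction $\phi$ to $S$ preserves orientation, and $M$ consists of two copies of $A$ glued by $\phi$.

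\subsection{The homology of $M$}

We show that $H^1(M)=0$ with coefficients in any abelian group. A cohomology class is represented by a function on the directed edges of the Schreier graph of $u,v,x,y$, with sum zero around the closed paths given by the relations (2.1).

On the edges $i\to u(i)$ and $i\to v(i)$, such a cocycle takes values $h_i-h_{u(i)}$ and $k_i-k_{v(i)}$ for some functions $h$ and $k$. We may alter $g=k-h$ by any function which is constant on the cycles of $u$, or on those of $v$. Regard the $24$ points as the edges of a bipartite graph whose vertices are these $16$ cycles. The points
\[2,\ 22,\ 13,\ 0,\ 14,\ 12,\ 6,\ 15,\ 17,\ 4,\ 3,\ 7,\ 1,\ 20,\ 8\]
form a $\theta$-invariant spanning tree, so we may assume that $g$ vanishes on them. After subtracting a coboundary we may also assume that $h=0$.

The sum of $g_i-g_{v(i)}$ over each cycle of $u^{-1}v$ is zero. Hence the remaining values of $g$ have the form
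\[g_\infty=g_9=p,\quad g_{18}=g_{10}=p',\quad g_{16}=q,\quad g_5=q',\]
\[g_{11}=q+q',\quad g_{21}=q+q'-p,\quad g_{19}=q+q'-p'.\]
Let $\xi_i$ be the value of the cocycle on the edge $i\to x(i)$. The relations $x^2=(xu)^2=1$ give $\xi_{x(i)}=-\xi_i$ and $\xi_{u(i)}=\xi_i$, so $\xi$ is determined by $\xi_0,\ldots,\xi_3$. The relation $(xv)^3=1$ says that $\xi_i$ and $g_i-g_{v(i)}$ have the same sum over each cycle of $xv$. The first six cycles give, in turn,
\[-\xi_2=p'-p,\quad \xi_3=p-p',\quad \xi_2-\xi_1-\xi_3=q,\quad \xi_0+\xi_1+\xi_2=0,\]
\[2\xi_1+\xi_2=q+2q'-2p,\quad 2\xi_3-\xi_2=p'-q-2q'.\]
The first four equations express $\xi$ linearly in terms of $g$, and the last two become
\[3p-p'-3q-2q'=0,\qquad p-2p'+q+2q'=0.\eqno(3.2)\]

Applying $\theta$ transposes $x$ and $y$, and replaces $g$ with $-g\circ\theta$. Thus the values on the $y$-edges are also linear in $g$, and
\[3p'-p-3q'-2q=0,\qquad p'-2p+q'+2q=0.\eqno(3.3)\]
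Adding (3.2) and (3.3) gives $2(p+p')=5(q+q')$ and $p+p'=3(q+q')$, so $p'=-p$ and $q'=-q$. Now (3.2) reads $4p=q=3p$. Hence $g=0$ and the cocycle vanishes. It follows that $H_1(M,{\bf Z})=0$.\done

\section{A congruence $4$-manifold}

\subsection{Reduction modulo a prime dividing $23$}

Let $\pp=(5-\sqrt2)$, so that $\OO/\pp=F_{23}$ with $\sqrt2=5$, and denote reduction mod~$\pp$ by a bar. Then $\overline L$ is the orthogonal sum of $\overline L_3$ and the plane $\overline L_2$ spanned by $\overline e_5$ and $\overline e_6$. This plane has square determinant $2$, so it is anisotropic, and $O(\overline L_2)$ is dihedral of order $48$. Note that $\overline\lambda=7$ is not a square.

The even Clifford algebra identifies $SO(\overline L_3)$ with $PGL_2(23)$. In it, $u$, $v$ and $u^{-1}v$ are represented by $e_ae_c$, $e_ae_b$ and $e_ce_b$, with determinant $1$ and traces $-1$, $-1$ and $-5$. The matrices (3.1) give the same traces, so we may take them to be the reductions of $u$ and $v$. They generate $L_2(23)$: its proper subgroups with elements of order $4$ are cyclic, dihedral or $S_4$ by~\cite[Ch.~XII]{Dic}, and are not generated by elements of order $3$. Since $s_1$ and $s_2$ have different spinor norms mod~$\pp$, we have $\overline T=O(\overline L_3)$. Thus $\langle u,v\rangle$, which has index $4$ in $T$, is the inverse image of $L_2(23)$. Hence $\pi_1(S)$ is the inverse image in $T$ of a Borel subgroup $B<L_2(23)$, of order $11\cdot23$.

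The reflections $\overline s_1,\ldots,\overline s_5$ generate an irreducible group of order divisible by $23$, and both spinor norms occur among them. By the classification of Zalesski\u\i\ and Sere\v zkin, in the form given in~\cite[Theorem~3.1]{MS}, an irreducible orthogonal group generated by five reflections over $F_{23}$ either is the reduction of a finite Coxeter group or contains the commutator subgroup of the full orthogonal group. Therefore $\overline\Omega=O(\overline L)$.

Let $K$ be the inverse image in $\Omega$ of $B\times1$. Finite subgroups of $\Omega$ have orders divisible only by the primes $2$ and $3$, so they reduce faithfully and $K$ is torsion-free. (Freely acting Borel subgroups are used similarly in dimension $3$ in~\cite[\S 10]{JLM}.) Thus
\[X=\HH^4/K\]
is a closed orientable manifold. The group $E=\{\pm1\}\times O(\overline L_2)$ acts on $X$, and we let $\iota=(1,-1)\in E$.

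An element of finite order reducing into $B\times\{-1\}$ is an involution reducing to $\iota$. It has trace $1$, so it is the half-turn about a plane in $\HH^4$, which we call a {\sl singular plane}. Distinct singular planes are disjoint, since point stabilisers reduce faithfully. Their image in $X$ is the fixed set $\Sigma$ of $\iota$.

\subsection{The singular planes}

\begin{lem}
Each singular plane is orthogonal to two vectors $w_0,w_1\in L$ of norm $4$ with $(w_0,w_1)=2\sqrt2$. If it is fixed pointwise by an element of order $8$ in $\Omega$, then it is an image of $P_0$ under $\Omega$.
\end{lem}

\pf By~\cite{Ric}, a half-turn in $\Omega_0$ is conjugate to the longest element of a dihedral group $\langle s_i,s_j\rangle$, where $s_is_j$ has even order. For a singular plane, the Gram determinant of $e_i$ and $e_j$ must be a square mod~$\pp$. This excludes the commuting pairs in which exactly one index is $1$ or $6$, since these have determinant $4\lambda$.

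The four conjugacy classes of reflections in $\Omega_0$ are permuted without fixed points by $\omega$. A half-turn in $\Omega\setminus\Omega_0$ therefore commutes with no reflection, so its plane lies in no mirror. The plane thus meets the interior of a chamber, and the half-turn is conjugate to $\omega$.

Up to conjugacy in $\Omega$, this leaves the following cases. Here $f=(e_1-e_6)/\sqrt2$, which lies in $L$ by (2.2).
\[\begin{array}{c|c|c}
\hbox{half-turn}&w_0&w_1\\ \hline
s_is_j=s_2s_4,\ s_2s_5,\ s_3s_5&\sqrt2e_i&e_i+e_j\\
s_1s_6&(\sqrt2-1)(f+e_1)&(\sqrt2-1)(f-e_6)\\
(s_3s_4)^2&\sqrt2e_3&-\sqrt2e_4\\
(s_5s_6)^4&\sqrt2e_5&-\sqrt2(e_5+e_6)\\
\omega&e_2-e_5&e_2-e_5+(2-\sqrt2)(e_3-e_4)
\end{array}\]
The stabiliser of the fundamental chamber is $\langle\omega\rangle$, and $\omega$ fixes no $2$-face pointwise. So the pointwise stabiliser of the plane is $\langle s_i,s_j\rangle$ in the first four rows, and $\langle\omega\rangle$ in the last. This proves the second statement.\done

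The recurrence $w_{n+1}=\sqrt2w_n-w_{n-1}$ extends $w_0,w_1$ to a regular octagon of vectors of norm $4$ in $L$, orthogonal to the plane.

The $24$ vectors of norm $4$ in $\overline L_2$ form an orbit $\{z_n\mid n\in{\bf Z}_{24}\}$ of a generator $\zeta$ of $SO(\overline L_2)$. We take $z_0=\sqrt2\,\overline e_5$, and choose $\zeta$ to have trace $3$. Then $z_{n+12}=-z_n$, and
\[(z_m,z_{m+n})=4,\ 6,\ -9,\ -10,\ 2,\ -7,\ 0\quad{\rm for}\quad n=0,1,\ldots,6.\eqno(4.1)\]
Since $2\sqrt2=10$ in $F_{23}$, each octagon reduces to $\{z_n\mid n\equiv i\ {\rm mod}~(3)\}$ for some $i\in I=\{-1,0,1\}$. Let $\Sigma_i$ be the image in $X$ of the singular planes having an octagon of type $i$.

\subsection{Hypersurfaces through the singular planes}

Let ${\cal F}_n$ be the set of hyperplanes $w^\perp$, where $w\in L$ has norm $4$ and $\overline w=z_n$. This set is locally finite, and is invariant under $K$ and the lifts of $\iota$.

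\begin{lem}
There is an $\varepsilon>0$ such that any two distinct hyperplanes in $\bigcup{\cal F}_n$ either meet at an angle at least $\varepsilon$, or are at distance at least $\varepsilon$. Moreover:
\vskip2pt
\noindent{\rm(a)} distinct members of ${\cal F}_n$ are disjoint;
\vskip2pt
\noindent{\rm(b)} three hyperplanes, one from each of ${\cal F}_{-1}$, ${\cal F}_0$ and ${\cal F}_1$, cannot meet pairwise;
\vskip2pt
\noindent{\rm(c)} if $i\neq j$ in $I$, then no member of ${\cal F}_j$ meets both of two perpendicular hyperplanes taken from ${\cal F}_i$ and ${\cal F}_{i+6}$.
\end{lem}

\pf Let $w,w'\in L$ have norm $4$, with $w'\neq\pm w$, and let $t=(w,w')$. The conjugate of $t$ has absolute value less than $4$, so $t$ lies in a closed discrete subset of $\bf R$ not containing $\pm4$. This gives $\varepsilon$.

If the hyperplanes meet, then $t=m+n\sqrt2$ with $|m|+|n|\sqrt2<4$. Among these numbers, the residues $0,2,4,6,7,9$ mod~$\pp$ are attained only by
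\[0,\quad 2,\quad \sqrt2-1,\quad 1+\sqrt2,\quad 2+\sqrt2,\quad 2\sqrt2-1\]
respectively. Thus (4.1) determines $t$ in all the cases we need.

In (a) we would have $w-w'\in\pp L$, whereas its norm $8-2t=2(5-\sqrt2)$ is not in $\pp^2$. In (b) and (c) the three normal vectors are linearly dependent mod~$\pp$, so their Gram determinant lies in $\pp^2$. In (b) the products would be $1+\sqrt2$, $1+\sqrt2$ and $1-2\sqrt2$, with determinant $2(3+2\sqrt2)(7-6\sqrt2)$. In (c) they would be either $0$, $\pm(1+\sqrt2)$, $\pm(2+\sqrt2)$ or $0$, $\pm(2\sqrt2-1)$, $\pm2$, with determinant $4(7-6\sqrt2)$ or $4(3+4\sqrt2)$. Both $7-6\sqrt2$ and $3+4\sqrt2$ have field norm $-23$, so none of these determinants lies in $\pp^2$.\done

By (a), the image $N_n$ of ${\cal F}_n$ in $X$ is an embedded closed hypersurface, invariant under $\iota$. The hypersurfaces $N_i$ and $N_{i+6}$ cross at right angles along $\Sigma_i$, and (c) shows that $N_j$ is disjoint from $\Sigma_i$ for $j\neq i$ in $I$. In particular, $\Sigma$ is the disjoint union of the three surfaces $\Sigma_i$.

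It follows that for each $i\in I$,
\[Z_i=N_i/\iota\]
is a compact hyperbolic $3$-manifold with totally geodesic boundary $\Sigma_i$, embedded in the orbifold $X/\iota$. It may be disconnected or non-orientable. By (b) and (c), the intersections $F_{ij}=Z_i\cap Z_j$ are closed surfaces, disjoint from each other and from $\Sigma$.

\subsection{The components of $\Sigma_0$}

Let $\rho\in O(\overline L_2)$ be the reflection negating $z_0$ and fixing $z_6$, and let $\tau=(-1,\rho)\in E$. This involution preserves $N_6$, $\Sigma_0$ and the orientation of $X$.

For a singular plane $P$ over $\Sigma_0$, let $w_P$ and $w'_P$ be the vectors of its octagon reducing to $z_0$ and $z_6$. They are unique by Lemma~4.2(a). Hence they are fixed by the stabiliser $K_P$ of $P$ in $K$, and they define a normal framing and an orientation of $\Sigma_0$.

\begin{lem}
The involution $\tau$ has no fixed points on $\Sigma_0$. We have $\Sigma_0=S\sqcup\Sigma'$, where $S$ is the image of $P_0$, and $\Sigma'$ has a fixed-point-free orientation-preserving involution $\kappa$. This commutes with $\tau$, and on each component it is the restriction of an element of $E$. On $S$, the map $\tau$ is induced by an element of $\langle a,b,c\rangle$, and it commutes with $\phi$.
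\end{lem}

\pf Suppose that $(\pm1,h)\in E$ fixes a point of $\Sigma_0$. It then has a lift of finite order preserving a singular plane $P$. This lift has order prime to $|B|$ and to $23$, so it acts as $\pm1$ on $\overline L_3$, and hence as $\pm1$ on the linear span of $P$. The sign $-1$ is impossible, which proves the first statement. With the sign $+1$, the whole component is fixed pointwise.

Let $C=\langle\zeta^3\rangle$, a cyclic group of order $8$ acting on $\Sigma_0$ and preserving its orientation. For each component $F$, let $C_F$ be the subgroup of $C$ fixing $F$ pointwise. The image of $P_0$ is $P_0/(K\cap T)=S$, and $C_S=C$ because $s_5s_6$ fixes $P_0$.

Conversely, suppose that $C_F=C$. By Lemma~4.1, $F$ is the image of $gP_0$ for some $g\in\Omega$. Then $\overline g$ commutes with $\iota$ and preserves the octagon of type $0$, so it lies in $O(\overline L_3)\times\langle\overline s_5,\overline s_6\rangle$. This is the reduction of $T\times\langle s_5,s_6\rangle$, which preserves $P_0$. We may therefore take $\overline g=1$, giving $F=S$.

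On every other component $F$, let $\kappa$ act as the element of order $2$ in $C/C_F$. This defines an involution of $\Sigma'$, with no fixed points by the first paragraph. It commutes with $\tau$, since $\tau$ inverts $C$.

Finally $\rho=\overline s_5$ fixes $S$ pointwise, so on $S$ the map $\tau$ is induced by an element of $T$ reducing to $-1$. This is central in $\overline T$, so $\tau$ commutes with $\phi$. The spinor norm of $-1$ on $\overline L_3$ is the square class of $-\sqrt2=18=8^2$. The kernel of the spinor norm on $T$, taken mod~$\pp$, is $\langle a,b,c\rangle$, so our element lies in this subgroup.\done

\section{Embedding in finite covers}

In this section, $G$ is a cocompact orientation-preserving arithmetic group of simplest type acting on $\HH^4$.

\begin{lem}
If $H\leq G$ is torsion-free and convex cocompact, then each compact subset of $\HH^4/H$ embeds in $\HH^4/G'$ for some torsion-free subgroup $G'\geq H$ of finite index in $G$.
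\end{lem}

\pf By Bergeron, Haglund and Wise~\cite{BHW}, $G$ is virtually compact special and its convex cocompact subgroups are separable. The closure of $H$ in the profinite completion $\widehat G$ is therefore $\widehat H$. Being quasiconvex, $H$ is also virtually compact special, so it is good in the sense of Serre~\cite[\S 3]{MiZ}. As $H$ has finite cohomological dimension, so does $\widehat H$, which is therefore torsion-free.

There are finitely many conjugacy classes of non-identity torsion elements in $G$, and their conjugates in $\widehat G$ form a compact set disjoint from $\widehat H$. Some open subgroup containing $\widehat H$ avoids this set, so $H$ lies in a torsion-free subgroup of finite index in $G$. Scott's geometric criterion for separability~\cite{Sco} now gives the result.\done

Let $Z$ be a compact hyperbolic $3$-manifold with totally geodesic boundary, possibly empty, and let $R$ be a closed one. Let $F$ be a closed totally geodesic surface embedded in both, and containing $\partial Z$. None of these need be connected. The universal cover of a component of $Z\cup_FR$ is a tree of {\sl $Z$-sheets\/} and {\sl $R$-sheets}, joined along planes. The {\sl width\/} of $F$ in $R$ is the least distance between two of these planes in an $R$-sheet.

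The next lemma is a variant of~\cite[Proposition~3.1]{KRiS}, allowing angles other than $\pi/2$.

\begin{lem}
For each $\varepsilon>0$ there is a number $\ell$ with the following property. Let $Z\cup_FR\to\HH^4/G$ be an orbifold map restricting to totally geodesic immersions of $Z$ and $R$. Suppose that, for each $Z$-sheet, the adjacent $R$-sheets develop onto hyperplanes which meet it at angles at least $\varepsilon$ and are at distance at least $\varepsilon$ from each other. If $F$ has width at least $\ell$ in $R$, then the map lifts to an embedding in a finite manifold cover of $\HH^4/G$, possibly disconnected.
\end{lem}

\pf We may assume that $Z\cup_FR$ is connected. Each sheet develops isometrically onto a convex subset of a hyperplane. Given two points of the universal cover, join them by the following path through the shortest chain of sheets. In each intermediate $R$-sheet, take the common perpendicular of the two relevant planes; call these the long segments. In an $R$-sheet at an end of the chain, take the perpendicular from the given point to the relevant plane. Complete the path by geodesic segments in the $Z$-sheets.

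Consider the developed image of three consecutive segments $\sigma,\mu,\sigma'$, where $\mu$ lies in a $Z$-sheet and $\sigma,\sigma'$ may be shortened or absent. The two angles are at least $\varepsilon$, and $\sigma$ and $\sigma'$ are at distance at least $\varepsilon$. The length of this subpath therefore exceeds the distance between its endpoints by at most a constant $c(\varepsilon)$. Indeed, if $\mu$ is longer than a constant depending on $\varepsilon$, this follows from the bound on the angles. If $\mu$ is shorter, a large excess would make $\sigma$ and $\sigma'$ stay a bounded distance apart for a long time, and hence come within $\varepsilon$ of each other.

Now divide the whole path at the midpoints of its long segments, and straighten each part in $\HH^4$. If $\ell$ is large compared with $c(\varepsilon)$, the resulting geodesic segments are long and meet at angles greater than $\pi/2$. So, provided there is a long segment, the distance between the developed endpoints is at least half the length of the path. If there is no long segment, this distance is at least the length minus $c(\varepsilon)$. In that case both points lie in the union of one $Z$-sheet and its neighbours, on which the developing map is injective by hypothesis.

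The developing map is thus an injective quasi-isometric embedding. Hence the holonomy is an isomorphism onto a convex cocompact group $H\leq G$, and $Z\cup_FR$ embeds in $\HH^4/H$. As the fundamental group of a graph of torsion-free groups, $H$ is torsion-free, so Lemma~5.1 applies.\done

\section{Proof of Theorem 1.1}

\subsection{A $3$-manifold bounded by $\Sigma_0$}

For a component $F=P/K_P$ of $\Sigma_0$, form the admissible lattice
\[\Lambda_P=(L\cap{\rm span}\,P)\oplus\OO w_P,\]
whose hyperbolic space is the hyperplane $(w_P')^\perp$. Let $G_m$ be the intersection of all subgroups of index at most $m$ in $O^+(\Lambda_P)$. For large $m$ this normal subgroup lies in any prescribed subgroup of finite index. In particular, when extended so as to fix $w'_P$, it lies in $K$. Then $(w_P')^\perp/G_mK_P$ is a closed orientable $3$-manifold covering a component of $N_6$.

For large $m$, the surface $F$ is embedded in this manifold with arbitrarily large width. To see this, suppose that $G_m$ lies in the principal congruence subgroup of level $n\in{\bf N}$, and that $g\in G_m$ moves $w_P$. Then $4-(w_P,gw_P)$ is a non-zero element of $n\OO$ whose conjugate lies in $[0,8]$, so its absolute value is at least $n^2/8$.

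Cut each of these manifolds along its surface $F$. The union of the results has two copies of $\Sigma_0$ as its boundary: a {\sl near\/} copy, where $w_P$ points inwards, and a {\sl far\/} copy. Identify the far copy with itself by $\tau$, and discard any closed components. By Lemma~4.3 we obtain a hyperbolic manifold $Y_0$ with totally geodesic boundary $\Sigma_0$. Since $\tau$ negates $z_0$ and fixes $z_6$, this manifold has a two-sided totally geodesic immersion in $\HH^4/\Omega^+$, with normal direction $w'_P$. In particular it is orientable. Its double $R_0=DY_0$ is also immersed, the second half being the image of the first under $\iota$. The width of $\Sigma_0$ in $R_0$ tends to infinity with $m$.

The decomposition $\Sigma_0=S\sqcup\Sigma'$ gives $Y_0=Y\sqcup Y'$. Before the identification, the manifold attached to $F$ depends only on the lattice $L\cap{\rm span}\,P$ and the group $K_P$. Hence $\phi$ and $\kappa$ extend canonically to these manifolds, respecting the near and far copies. Both commute with $\tau$, so they induce orientation-preserving involutions of $Y$ and $Y'$ respectively. Composing $\kappa$ with the reflection of the double gives a fixed-point-free orientation-reversing involution of $DY'$.

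Applying $\zeta^i$ gives an isometric copy $R_i=DY_i$ of $R_0$ containing $\Sigma_i$, for each $i\in I$.

\subsection{Removing the singular set}

\begin{lem}
For all sufficiently large $m$, the manifold $DY$ bounds geometrically.
\end{lem}

\pf Take $\varepsilon$ from Lemma~4.2 and $\ell$ from Lemma~5.2, and let $m$ be so large that $\Sigma_i$ has width at least $\ell$ in $R_i$.

For distinct $i,j\in I$, apply Lemma~5.1 to a wide neighbourhood of each component of $F_{ij}$. This gives a finite manifold cover of $X/\iota$, from which we take the component of the inverse image of $Z_i$ containing the lifted surface. The disjoint union of these is a closed $3$-manifold $Q_{ij}$, which agrees with $Z_i$ near $F_{ij}$ and in which $F_{ij}$ has width at least $\ell$.

Attach $R_i$ to $Z_i$ along $\Sigma_i$, and attach each $Q_{ji}$ to $Z_i$ along $F_{ij}$. Along each component of $\Sigma_i$ there are two ways of matching the developing maps, differing by $\iota$. We choose them so that $Z_i$ always lies on the same side of $R_i$, which we call the front. The hyperplanes adjacent to a sheet of $Z_i$ are pairwise disjoint by Lemma~4.2, so Lemma~5.2 embeds this complex in a closed manifold $V_i$ covering $\HH^4/\Omega^+$. Similarly, by Lemma~4.2(a), the union of $Q_{ij}$ and $Q_{ji}$ along $F_{ij}$ embeds in such a manifold $U_{ij}=U_{ji}$.

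Consider the disjoint union of $X/\iota$, the three manifolds $V_i$ and the three manifolds $U_{ij}$. Each of the hypersurfaces $Z_i$ and $Q_{ij}$ occurs in it exactly twice. The two copies have the same map to $\HH^4/\Omega^+$, and this identifies their normal bundles. Cut along all of them, and glue each side of one copy to the opposite side of the other. (Sides are understood locally, as unit normal vectors.) Also cut $V_i$ along $R_i$. The front of $R_i$ has been divided by $Z_i$ into two copies of $Y_i$; glue these together by the reflection of $DY_i$. All these gluings are compatible with the orientations.

The result is a hyperbolic manifold away from the surfaces $F_{ij}$ and $\Sigma_i$. These surfaces are mutually disjoint, so we can examine them separately.

A small loop around $F_{ij}$, starting in $X/\iota$, crosses $Z_i$ into $V_i$, then $Q_{ji}$ into $U_{ij}$, then $Q_{ij}$ into $V_j$, and finally $Z_j$ back into its initial sector. It passes through one copy of each of the four sectors between two crossing hyperplanes, so the total angle is $2\pi$.

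A small loop around $\Sigma_i$ passes through one sector of angle $\pi$ in $X/\iota$, and two of angle $\pi/2$ in $V_i$. Again the total is $2\pi$. In both cases the return map on the surface is the identity.

We have therefore constructed a compact oriented hyperbolic $4$-manifold. Its boundary is totally geodesic, and consists of the backs of the $R_i$, that is, three copies of $DY\sqcup DY'$. Close up each copy of $DY'$ by its fixed-point-free orientation-reversing involution. Glue two of the copies of $DY$ together by an orientation-reversing isometry, which exists since $DY$ has a reflection. The third copy remains as the boundary.\done

\subsection{From $DY$ to $M$}

Let $L'$ be the orthogonal sum of the lattice spanned by $e_a,e_b,e_c,e_d$ and a lattice $\OO w$, where $w$ has norm $4$. It is admissible. Place the universal cover of $A$ in $w^\perp$, and identify $\Lambda_{P_0}$ with $L_3\oplus\OO w$. This develops $Y$ in a hyperplane perpendicular to $A$ along $P_0$. Develop the second half of $DY$ by reflection in $w^\perp$.

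For large $m$, the holonomy of $A\cup_SDY$ preserves $L'$ and the orientation. This is clear for $\pi_1(A)$, and it holds for $G_m$ when $m$ is large. By Lemma~4.3, the identification of the far boundary is given by an orientation-reversing element of $\langle a,b,c\rangle$, composed with the reflection in $w^\perp$; both preserve $L'$. The holonomy of the second half of $DY$ is conjugate to that of the first by this reflection.

The boundary planes of the universal cover of $A$ are a definite distance apart, and hence so are the hyperplanes perpendicular to it along them. For large $m$, Lemma~5.2 therefore embeds $A\cup_SDY$ in a closed orientable hyperbolic $4$-manifold. Cut this manifold along $A$ and $DY$. Its boundary then consists of the back of $DY$, together with two copies of $A\cup_SY$, each with a right-angled corner along $S$.

The two front copies of $Y$ have opposite orientations. Glue them together by the extension of $\phi$ found in \S 6.1. The result is orientable, and the two right angles combine to give a totally geodesic boundary component. This consists of two copies of $A$ glued by $\phi$, so it is $M$. The rest of the boundary is $DY$, to which we attach the manifold given by Lemma~6.1. The component containing $M$ is a compact orientable hyperbolic $4$-manifold with totally geodesic boundary $M$. By Theorem~1.2 this proves Theorem~1.1.\done

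\section{Proof of Corollary 1.3}

Let $W$ be a compact connected orientable hyperbolic $4$-manifold with totally geodesic boundary $M$. By~\cite{LR1} its signature is $-\eta(M)$, which is zero since $M$ has an orientation-reversing isometry. As $M$ is a homology sphere, the intersection form of $W$ is non-degenerate, so $b_2(W)$ is even. Duality gives $b_3(W)=b_1(W)$. Hence $\chi(W)=1-2b_1(W)+b_2(W)$ is odd. Such a $W$ exists by Theorem~1.1, and its double is separated by $M$ and has Euler characteristic $2\chi(W)$.\done

The only part of our argument which is special to $M$ is the calculation in \S 3.2. We do not know whether infinitely many integral homology spheres bound geometrically.

\end{document}
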